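\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Exact asymptotics of codimensions]{Polynomial identities, Hopf actions, and exact codimension asymptotics of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie algebra, polynomial identity, Hopf algebra, group action, grading, codimension, cocharacter}

\begin{abstract}
Let an arbitrary Hopf algebra $H$ act on a finite dimensional non-nilpotent Lie algebra $L$ over a field of characteristic $0$. We prove that the codimensions of polynomial $H$-identities of $L$ are asymptotically equal to $Cn^td^n$, and we express the integer $d$ and the half-integer $t$ through the structure of $L$. Actions of arbitrary groups, actions by derivations, and gradings by arbitrary groups are covered. We also show that, already for infinite groups, this leading term need not extend to a full asymptotic expansion.
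\end{abstract}

\subjclass[2020]{Primary 17B01; Secondary 16T05, 17B40, 17B70, 20C30.}

\maketitle

\section{Introduction}

Two conjectures have guided the study of the codimensions $c_n$ of polynomial identities in characteristic $0$. S.A.~Amitsur predicted that $\sqrt[n]{c_n}$ tends to an integer $d$, and A.~Regev predicted the finer law $c_n\sim Cn^td^n$ with $2t\in\mathbb Z$. For associative algebras the first was proved by A.~Giambruno and M.V.~Zaicev~\cite{GZ}, and the second, in the presence of a unit, by A.~Berele and A.~Regev~\cite{Be,BR}. The number $t$ was computed by E.~Aljadeff, G.~Janssens, and Y.~Karasik~\cite{AJK} for affine associative algebras, and by Y.~Karasik and Y.~Shpigelman~\cite{KS} for graded simple ones.

For finite dimensional Lie algebras, Amitsur's conjecture is a theorem of Zaicev~\cite{Z}. A.S.~Gordienko~\cite[Theorem~2]{G1} extended it to an action of a finite group $G$ in the form
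\begin{equation}\label{EqOld}
C_1n^{r_1}d^n\leqslant c_n^G(L)\leqslant C_2n^{r_2}d^n .
\end{equation}
He later obtained such bounds for finite dimensional semisimple Hopf algebras, reductive groups, and arbitrary group gradings~\cite{G2}, and for any Hopf algebra provided that the solvable radical of $L$ is nilpotent and invariant~\cite{G3}. The integrality of the exponent for all Hopf actions is stated in~\cite{G4} as a conjecture of Yu.A.~Bahturin, and is checked there for algebras that are simple with respect to a Taft algebra. These papers do not determine $r_1$ and $r_2$.

Our purpose is to replace~\eqref{EqOld} by an asymptotic equality and to compute the power of $n$ in it, with no restriction on the action.

\subsection{Polynomial $H$-identities and their codimensions}

Let $H$ be a Hopf algebra with counit $\varepsilon$ and antipode $S$ over a field $F$ of characteristic $0$. A Lie algebra $L$ is an \textit{$H$-module Lie algebra} if it carries a representation $\rho\colon H\to\End_F(L)$ such that $h[a,b]=[h_{(1)}a,h_{(2)}b]$ in Sweedler's notation. Let $P_n\subseteq\Hom_F(L^{\otimes n},L)$ be the span of the maps
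$$(y_1,\dots,y_n)\mapsto[h_1y_{\sigma(1)},\dots,h_ny_{\sigma(n)}],\qquad h_i\in H,\ \sigma\in S_n.$$
This is the space of multilinear $H$-polynomials modulo the $H$-identities of $L$, and $c_n^H(L):=\dim P_n$ is the $n$th \textit{$H$-codimension}. For $H=FG$ one gets $c_n^G(L)$.

\begin{theorem}\label{ThMain}
Let $L$ be a finite dimensional non-nilpotent $H$-module Lie algebra, where $H$ is any Hopf algebra over a field of characteristic $0$. Define $d\in\mathbb N$ and $t\in\frac12\mathbb Z$ by formulas~\eqref{EqD} and~\eqref{EqT} below. Then there is a constant $C>0$ such that
$$c_n^H(L)\sim Cn^td^n\qquad\text{as }n\to\infty.$$
\end{theorem}

\begin{corollary}
The analog of Regev's conjecture holds for a finite dimensional non-nilpotent Lie algebra with an action of any group by automorphisms or of any Lie algebra by derivations. In particular, \eqref{EqOld} holds with $r_1=r_2=t$.
\end{corollary}

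\begin{remark}
We do not obtain a closed formula for $C$. The hypotheses cannot simply be dropped: the exponent may be non-integral if $\dim L=\infty$~\cite{ZM}, or if the Hopf action is replaced by a generalized action~\cite{J}.
\end{remark}

The terms of lower order can be irregular.

\begin{theorem}\label{ThWild}
There is a finite dimensional non-nilpotent Lie algebra $L$ with an action of a finitely generated nilpotent group $G$ such that, for every $m\in\mathbb N$, the sequence $c_n^G(L)$, $n\in m\mathbb N$, has no asymptotic expansion of the form $d^n\sum_{k\geqslant0}C_kn^{t-k/2}$.
\end{theorem}

Extending the base field does not change codimensions, so from now on $F$ is algebraically closed.

\subsection{Graded polynomial identities and their codimensions}

If $L=\bigoplus_{g\in G}L^{(g)}$ is graded by a group $G$, then $c_n^{\mathrm{gr}}(L)$ is the sum, over $(g_1,\dots,g_n)\in G^n$, of the dimensions of the spaces of maps $L^{(g_1)}\times\dots\times L^{(g_n)}\to L$ given by multilinear Lie polynomials.

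\begin{theorem}\label{ThGraded}
If a finite dimensional non-nilpotent Lie algebra $L$ over a field of characteristic $0$ is graded by any group, then $c_n^{\mathrm{gr}}(L)\sim Cn^td^n$ with $C>0$, $2t\in\mathbb Z$, $d\in\mathbb N$.
\end{theorem}

\begin{proof}
As in~\cite{G2}, we pass to Abelian groups. If $G$ is finitely generated and Abelian, then the operators of the character group $\widehat G$ span the same space as the projections onto the $L^{(g)}$. Hence $c_n^{\mathrm{gr}}(L)=c_n^{\widehat G}(L)$, and Theorem~\ref{ThMain} applies.

In general, $[L^{(g_1)},\dots,L^{(g_n)}]\ne0$ forces the $g_i$ to commute pairwise~\cite{PRZ}. Let $G_1,\dots,G_m$ be the subgroups generated by the commuting subsets of the support. For a nonempty $I\subseteq\{1,\dots,m\}$, let $L_I$ be the sum of the $L^{(g)}$ with $g\in\bigcap_{i\in I}G_i$. By inclusion and exclusion,
$$c_n^{\mathrm{gr}}(L)=\sum_I(-1)^{|I|+1}c_n^{\mathrm{gr}}(L_I).$$
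In particular, not all $L_I$ are nilpotent. Let $(d,t)$ be the lexicographically largest of the pairs attached to the non-nilpotent $L_I$. Then $c_n^{\mathrm{gr}}(L)/(n^td^n)$ converges. The limit is positive because $c_n^{\mathrm{gr}}(L)\geqslant c_n^{\mathrm{gr}}(L_I)$.
\end{proof}

\subsection{Formulas for $d$ and $t$}

Let $A\subseteq\End_F(L)$ be the unital associative algebra generated by $\ad L$ and $\rho(H)$. Fix a Wedderburn--Malcev decomposition
$$A=\End_F(M_1)\oplus\dots\oplus\End_F(M_\ell)\oplus J,\qquad J^p=0,$$
where the $M_j$ are the simple $A$-modules and $J$ is the radical. Let $e_j$ be the unit of $\End_F(M_j)$ and let $\varphi_j\colon A\to\End_F(M_j)$ be the projection. For $a\in L$ we write $\varphi_j(a)$ instead of $\varphi_j(\ad a)$. An \textit{$H$-ideal} is an $H$-invariant ideal. The annihilator $\Ann M\subseteq L$ of an $A$-module $M$ is an $H$-ideal by~\eqref{EqConj} below. For $\Sigma\subseteq\{1,\dots,\ell\}$ put
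$$K_\Sigma:=\bigcap_{j\in\Sigma}\Ann M_j,\qquad E_\Sigma:=L/K_\Sigma,\qquad\gamma(\Sigma):=\dim\,[E_\Sigma,E_\Sigma]^H,$$
where $X^H=\{a\in X\mid ha=\varepsilon(h)a\text{ for all }h\in H\}$.

A \textit{$\Sigma$-word} is a product of operators $\ad y_i$ in distinct variables $y_i$ and of \textit{constants}, i.e.\ elements of $A$, such that every $e_j$ with $j\in\Sigma$ is among the constants. It defines a multilinear map from $L$ to $A$. We call $\Sigma$ \textit{admissible} if some $\Sigma$-word is nonzero, that is, if $e_{j_1}Ae_{j_2}A\cdots Ae_{j_r}\ne0$ for some ordering of $\Sigma$. Put
\begin{equation}\label{EqD}
d:=\max\{\dim E_\Sigma\mid\Sigma\text{ is admissible}\}.
\end{equation}
Singletons are admissible and $L$ is not nilpotent, so $d\geqslant1$. An admissible $\Sigma$ with $\dim E_\Sigma=d$ is called \textit{extremal}.

A \textit{$k$-fold alternation} is the operator of alternation in each of $k$ disjoint sets of $d+1$ variables. A map or an $S_n$-module \textit{survives} it if the result is nonzero. For an extremal $\Sigma$, let $s(\Sigma)$ be the largest $k\geqslant 0$ such that some $\Sigma$-word survives a $k$-fold alternation. Put
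\begin{equation}\label{EqT}
t:=\max\Bigl\{s(\Sigma)-\frac{\gamma(\Sigma)}2\Bigm|\Sigma\text{ is extremal}\Bigr\}.
\end{equation}

We have $s(\Sigma)<p$. Indeed, if $\Sigma\cup\{j\}$ is admissible, then $K_\Sigma M_j=0$ by the maximality of $d$. So in a $\Sigma$-word a factor $\ad a$ with $a\in K_\Sigma$ may be replaced by the sum of $e_j\ad a$ over such $j$, and this sum lies in $J$. When we substitute elements of a basis of $L$ that contains a basis of $K_\Sigma$, every alternating set supplies such a factor.

Variables that are not alternated can be absorbed into constants, so both $d$ and $t$ are found by a finite amount of linear algebra. The number $s(\Sigma)$ is modeled on the second Kemer index, and~\eqref{EqT} is a Lie counterpart of the formula in~\cite{AJK}.

\subsection{Examples}

\begin{example}
Let $L$ be $H$-simple, i.e.\ non-Abelian and without nontrivial $H$-ideals. Then $A=\End_F(L)$ and $p=1$, so
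$$c_n^H(L)\sim Cn^{-\frac12\dim L^H}(\dim L)^n.$$
Thus all actions on a simple Lie algebra have the same $d$, while $t$ records the dimension of the fixed subalgebra.
\end{example}

\begin{example}
Let $N\ne L$ be a nilpotent $H$-ideal of class $c\geqslant1$. Suppose that $V=N/[N,N]$ is a simple $A$-module, that $\Ann V=N$, and that $V$ is not a composition factor of $L/N$. Then
$$d=\dim L/N,\qquad t=c-\tfrac12\dim\,[L/N,L/N]^H.$$
\end{example}

\begin{proof}
Let $V=M_1$. Since $N$ annihilates all $M_j$, the set $\{1\}$ is extremal, and $K_\Sigma=N$ for every extremal $\Sigma$. A word with $c+1$ arguments from $N$ vanishes, so $s(\Sigma)\leqslant c$. Since $[L,V]=V$, we have $\ad(e_1z_c)\cdots\ad(e_1z_2)\,e_1\ad(e_1z_1)\ne0$ for suitable $z_i\in N$. Moreover, $e_1L\subseteq N$, so Lemma~\ref{LemExtra} below gives $s(\{1\})\geqslant c$.
\end{proof}

For instance, let $H=F$ and $L=\mathfrak{sl}_m(F)\ltimes N$, where $N$ is free nilpotent of class $c$ on the space $F^m$. Then $t=c-(m^2-1)/2$. Hence every element of $\frac12\mathbb Z$ occurs as $t$.

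\subsection{$S_n$-cocharacters}

The group $S_n$ acts on multilinear maps by permuting the variables. For $\lambda\vdash n$, let $M(\lambda)$ be the irreducible $S_n$-module and $f^\lambda$ its dimension. If $\lambda$ has at most $d$ rows, let $V_\lambda$ be the irreducible $\GL_d$-module. We write $\lambda^+$ for the first $d$ rows of $\lambda$ and $\lambda^-$ for the remaining ones. A sequence is \textit{negligible} if it is $O(\delta^n)$ for some $0<\delta<d$. See~\cite{GZ} for background.

Sections~\ref{SecStructure} and~\ref{SecTrace} describe the algebras $E_\Sigma$ and their trace algebras. Section~\ref{SecMult} converts modules over trace algebras into dimensions of $S_n$-modules by Gaussian summation, in the spirit of~\cite{BR}. Sections~\ref{SecUpper}--\ref{SecLower} show that $c_n^H(L)/(n^td^n)$ is bounded and does not tend to $0$. In Section~\ref{SecLimit} we prove that it converges. For this we approximate the leading term by modules over trace algebras, keeping $k$ variables multilinear, and then let $k$ grow. Theorem~\ref{ThWild} is proved in Section~\ref{SecWild}.

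\section{Lie algebras and modules with $H$-action}\label{SecStructure}

Anticommutativity gives two commutation rules,
\begin{equation}\label{EqMove}
\rho(h)\ad a=\ad(h_{(1)}a)\rho(h_{(2)})=\ad(h_{(2)}a)\rho(h_{(1)}),
\end{equation}
and they imply
\begin{equation}\label{EqConj}
\begin{split}
\ad(ha)&=\rho(h_{(1)})(\ad a)\rho(Sh_{(2)}),\\
(\ad a)\rho(h)&=\rho(h_{(1)})\ad((Sh_{(2)})a).
\end{split}
\end{equation}
Hence $A\ad K=(\ad K)A$ for every $H$-ideal $K$. In particular, $KM_j$ is $0$ or $M_j$. We also get the following rule.

\smallskip
\noindent$(*)$ If $u$ is a product of operators from $\rho(H)$ and $\ad L$, then $\ad(uy)$ is a linear combination of products of $\ad y$ and constants. Each of these products contains all the factors of $u$ that come from $\ad L$.
\smallskip

We do not assume that $S$ is bijective, but we always have $\rho(SH)=\rho(H)$. Indeed, let $D\subseteq H$ be a finite dimensional subcoalgebra. Then $\rho|_D$ is the convolution inverse of an element of the finite dimensional algebra $\Hom_F(D,\rho(SH))$, so it belongs to this algebra.

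The next lemma and its proof are a finite dimensional version of an argument of S.~Skryabin~\cite{Sk}.

\begin{lemma}\label{LemFree}
Let $U$ be a finite dimensional unital associative $H$-module algebra. Let $Y$ be a finite dimensional left $U$- and $H$-module with $h(uy)=(h_{(1)}u)(h_{(2)}y)$. Suppose that no nonzero $H$-ideal of $U$ annihilates a nonzero element of $Y$. Then the right $U$-module $(Y^*)^{\oplus k}$ is free for some $k\geqslant1$.
\end{lemma}

\begin{proof}
Assume $Y\ne0$. The action $(hx)(y)=x((Sh)y)$ on $X=Y^*$ satisfies $h(xu)=(h_{(1)}x)(h_{(2)}u)$. Choose a maximal ideal $Q$ of $U$ with the largest ratio $m=\dim(X/XQ)/\dim(U/Q)$. Since $XQ\ne X$, the ideal $Q$ annihilates a nonzero element of $Y$, so it contains no nonzero $H$-ideal. Replacing $X$ by a direct power, we make $m$ an integer. By the choice of $Q$ and Nakayama's lemma, $X$ has $m$ generators $x_1,\dots,x_m$.

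Let $D\subseteq H$ be a finite dimensional subcoalgebra. The maps $\hat x_i\colon h\mapsto hx_i$ generate $\Hom_F(D,X)$ over the convolution algebra $\Hom_F(D,U)$. Indeed, given $f$, write $(Sh_{(1)})f(h_{(2)})=\sum_ix_i\xi_i(h)$ with linear maps $\xi_i\colon D\to U$. Then $f(h)=\sum_i(h_{(1)}x_i)(h_{(2)}\xi_i(h_{(3)}))$. By a dimension count, the images of the $\hat x_i$ form a basis of $\Hom_F(D,X/XQ)$ over $\Hom_F(D,U/Q)$.

If $\sum x_iu_i=0$, then $\sum\hat x_i*\hat u_i=0$, whence $Du_i\subseteq Q$. As $D$ is arbitrary, $u_i$ lies in the $H$-ideal $\{u\mid Hu\subseteq Q\}=0$.
\end{proof}

From now on $N:=K_{\{1,\dots,\ell\}}$ and $\bar L:=L/N$.

\begin{lemma}\label{LemStructure}
There is a decomposition $\bar L=B_1\oplus\dots\oplus B_b\oplus Z$ into $H$-ideals, where $Z$ is the center and each $B=B_i$ is a perfect Lie algebra and a simple $A$-module. Moreover:
\begin{enumerate}
\item $B$ has a semisimple quotient whose Killing form, pulled back to a form $\beta$ on $B$, has the following property: if $X,X'\subseteq B$ are $H$-submodules and $\beta(X,X')=0$, then $\dim X+\dim X'\leqslant\dim B$;
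\item every derivation of $B$ commuting with $H$ equals $\ad a$ for some $a\in B^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $[\bar L,\bar L]\cap\rad\bar L$ annihilates all finite dimensional irreducible $\bar L$-modules. An $H$-ideal contained in it therefore annihilates all $M_j$, and is zero. So every minimal $H$-ideal $B\subseteq[\bar L,\bar L]$ is perfect. Let $U\subseteq\End_F(B)$ be the unital algebra generated by $\ad L$, and let $\Omega$ be its centralizer. Then $\omega[a,a']=[\omega a,a']=[a,\omega a']$ for $\omega\in\Omega$ and $a,a'\in B$. Thus $\Omega$ is commutative and $B$ is a Lie $\Omega$-algebra.

Let $H$ act on $\End_F(B)$ by $h\cdot u=\rho(h_{(1)})u\rho(Sh_{(2)})$. Then $U$ is invariant by~\eqref{EqConj}. So is $\Omega$, since by~\eqref{EqMove} and~\eqref{EqConj}
$$(\ad a)(h\cdot\omega)=\rho(h_{(1)})\,\omega\ad((Sh_{(2)})a)\rho(Sh_{(3)})=(h\cdot\omega)\ad a.$$
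A nonzero $H$-ideal $I$ of $\Omega$ satisfies $IB=B$, so $I=\Omega$ by Nakayama's lemma. Hence Lemma~\ref{LemFree} applies to every finite dimensional $\Omega$-module $Y$ with a compatible $H$-action. As $\Omega$ is a product of local algebras, $Y^*$ is free. The case $Y=\Omega$ gives $\Omega^*\cong\Omega$, so every such $Y$ is itself free.

The elements of $B$ annihilated by an $H$-ideal of $U$ form an $A$-submodule, because $u\rho(Sh)=\rho(Sh_{(1)})(h_{(2)}\cdot u)$ and $\rho(SH)=\rho(H)$. So Lemma~\ref{LemFree} also applies to $U$ and $B$, and $B^*$ is a generator for $U$. Generators have the double centralizer property, whence $U=\End_\Omega(B)$. Therefore, for each maximal ideal $\mathfrak m\subset\Omega$, the perfect Lie algebra $B/\mathfrak mB$ is an irreducible $L$-module. Its radical is invariant under derivations, so it is zero.

Consequently, the Killing form of $B$ over $\Omega$ identifies $B$ with $\Hom_\Omega(B,\Omega)$. Thus $B$ has zero center. Every $\Omega$-linear derivation $\delta$ of $B$ is inner: after subtracting an inner derivation we have $\tr_\Omega(\delta\ad y)=0$ for all $y$, and then $\tr_\Omega(\ad(\delta y)\ad z)=\tr_\Omega(\delta\ad[y,z])=0$. It follows that $\bar L$ is the direct sum of $B$ and its centralizer. Split off all minimal $H$-ideals contained in $[\bar L,\bar L]$. The remaining $H$-ideal $Z$ meets $[\bar L,\bar L]$ trivially, so it is the center.

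For (1), take the quotient $B/\mathfrak mB$ and denote images in it by bars. The modules $B$ and $B/\Omega X$ are free, so $\dim X\leqslant\dim\Omega X=\dim\Omega\cdot\dim\bar X$. The same holds for $X'$, and $\dim\bar X+\dim\bar X'\leqslant\dim B/\mathfrak mB$.

For (2), note that $\omega\mapsto[\delta,\omega]$ is an $H$-linear derivation of $\Omega$. In characteristic $0$ its image lies in the nilradical. So the image generates a proper $H$-ideal, and is zero. Hence $\delta=\ad a$, and $a\in B^H$ by~\eqref{EqConj}.
\end{proof}

Every $H$-ideal of $\bar L$ is therefore a sum of some $B_i$ and a submodule of $Z$. So each $E_\Sigma$ has a decomposition of the same kind.

\section{Trace algebras}\label{SecTrace}

Let $x_1,\dots,x_d$ be generic elements of $L$. The group $\GL_d$ acts on $F[L^d]$ by linear substitutions of the $x_i$. Let $\mathcal R\subseteq A\otimes F[L^d]$ be the algebra generated by $\rho(H)$ and the $\ad x_i$. Let $T_j\subseteq F[L^d]$ be generated by the traces of the elements of $\varphi_j(\mathcal R)$. Let $T'_j\subseteq T_j$ be generated by the traces of products of the matrices $\varphi_j(hx_i)$, $h\in H$. By~\cite{Pr}, these algebras are finitely generated, and the entries of all such products lie in a finitely generated $T'_j$-module. Finally, let $T_\Sigma\subseteq F[E_\Sigma^d]$ be the $\GL_d$-invariant algebra generated by the $T_j$, $j\in\Sigma$.

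\begin{lemma}\label{LemTrace}
Suppose that $\dim E_\Sigma=d$. Then:
\begin{enumerate}
\item $T'_j$ is integral over $T_\Sigma$ whenever $K_\Sigma M_j=0$;
\item $T_\Sigma$ contains a positive power of $\det(x_1,\dots,x_d)\in F[E_\Sigma^d]$;
\item the Krull dimension of $T_\Sigma$ is $d^2-\gamma(\Sigma)$;
\item for $j\in\Sigma$ there is a nonzero $\GL_d$-invariant ideal $\mathfrak c_j\subseteq T_j$ with $\mathfrak c_j\cdot1\subseteq\varphi_j(\mathcal R)$;
\item if $E_\Sigma$ is not Abelian, then $T_\Sigma$ has nonzero elements of degrees $2$ and~$3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we write $E=E_\Sigma=B\oplus Z$, where $B=[E,E]$ and $Z$ is the center of $E$.

(1) Let $V$ be the direct sum of the composition factors of the $L$-modules $M_i$, $i\in\Sigma$, with $H$ disregarded. The image $\mathfrak g$ of $E$ in $\mathfrak{gl}(V)$ is reductive, and the kernel of $E\to\mathfrak g$ is nilpotent. So $\mathfrak s:=[\mathfrak g,\mathfrak g]$ equals $B/\rad B$.

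Suppose that all nonempty products of the entries of a tuple from $\mathfrak g^k$ have trace zero on $V$. Then the entries generate a Lie algebra of nilpotent operators. It lies in the nilradical of a Borel subalgebra of $\mathfrak s$, so the tuple is in the null cone of the adjoint group. By Hilbert's theorem on the null cone, all invariants of $\mathfrak g^k$ are integral over the algebra of these traces.

Evaluate the invariants at the images of elements $hx_i$. We find that the following functions are integral over $T_\Sigma$:
\begin{itemize}
\item[(a)] invariants of $\mathfrak s^k$ evaluated at the images of elements $hx_i$ in $\mathfrak s$;
\item[(b)] linear functions of the $Z$-components of the $x_i$.
\end{itemize}
For (b) we use that the functions $z\mapsto\chi(hz)$, where $\chi$ is a weight of $Z$ on $V$, span $Z^*$. Indeed, their common kernel is an $H$-ideal acting nilpotently on all $M_i$, $i\in\Sigma$.

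Now let $K_\Sigma M_j=0$. The ideal $\rad B$ annihilates the irreducible $E$-modules. Hence the trace on $M_j$ of a product of $k$ elements of $E$ is an invariant function on $(\mathfrak s\oplus Z)^k$. So the elements of $T'_j$ are polynomials in functions (a) and (b).

(2) Consider the bilinear forms $\beta(ha,h'a')$ on the summands $B_i$ of $E$, where $h,h'\in H$, together with all bilinear forms on $Z$. Extend them to $E$ by the projections. If subspaces $X,X'\subseteq E$ are orthogonal for all these forms, then $\dim X+\dim X'\leqslant d$. To see this, project to each summand and apply Lemma~\ref{LemStructure}(1) to the $H$-spans of the projections.

By King's criterion~\cite{Ki} for the Kronecker quiver, this condition means that some homogeneous $\mathrm{SL}_d\times\mathrm{SL}_d$-invariant of positive degree is nonzero on the tuple of Gram matrices of a spanning set of the forms. Its value on the Gram matrices of $x_1,\dots,x_d$ is a nonzero multiple of a power of $\det$. The entries of these matrices are polynomials in functions (a) and (b). So $\det$ satisfies a homogeneous monic equation over $T_\Sigma$. Apply the Reynolds operator of $\mathrm{SL}_d$ to it. The lower coefficients become multiples of positive powers of $\det$. They lie in $T_\Sigma$ and cannot all vanish.

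(3) If $x_1,\dots,x_d$ is a basis of $E$, then $M_j$ is irreducible under $H$ and the $\varphi_j(x_i)$, for $j\in\Sigma$. Irreducible representations are determined by their characters. So two bases give the same values to all elements of $T_\Sigma$ exactly when they differ by an element of the following algebraic group $\Gamma$. It consists of those $g\in\GL(E)$ for which there are $H$-linear $g_j\in\GL(M_j)$ with $\varphi_j(ga)=g_j\varphi_j(a)g_j^{-1}$ for all $j\in\Sigma$. Hence $T_\Sigma$ has dimension $d^2-\dim\Gamma$.

The Lie algebra of $\Gamma$ consists of those $\delta$ for which $\varphi_j(\delta a)=[\delta_j,\varphi_j(a)]$ with $H$-linear $\delta_j$. It contains $\ad B^H$. Conversely, such a $\delta$ is an $H$-linear derivation, so it preserves $Z$ and the perfect ideals $B_i$. For $z\in Z$ the commutator $[\delta_j,\varphi_j(z)]$ commutes with $\varphi_j(z)$, so it is nilpotent by Jacobson's lemma. Thus the central $H$-ideal $\delta Z$ acts nilpotently, and is zero. By Lemma~\ref{LemStructure}(2), $\delta\in\ad B^H$.

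(4) We use Razmyslov's absorption of traces. Let $m=\dim M_j$, and let $c(u_1,\dots,u_{m^2};v_1,\dots,v_{m^2})$ be Regev's central polynomial for $m\times m$ matrices~\cite[Theorem~5.7.4]{GZ}. It is multilinear, alternating in the $u_i$, scalar valued, and not an identity. Let $\mathfrak c_j$ be the span of its values on $\varphi_j(\mathcal R)$. This span is nonzero because $\varphi_j(\mathcal R)$ specializes onto $\End_F(M_j)$. It is an ideal of $T_j$ because $\sum_ic(\dots,au_i,\dots)=m\tr(a)\,c$.

(5) The perfect algebra $B\ne0$ contains an $\mathfrak{sl}_2$-triple, which acts nontrivially on some $M_j$, $j\in\Sigma$. Hence $\tr\varphi_j(x_1)^2$ and $\tr(\varphi_j(x_1)\varphi_j([x_2,x_3]))$ are nonzero.
\end{proof}

We denote by $\mathfrak c_\Sigma$ the span of the products $\prod_{j\in\Sigma}z_j$ with $z_j\in\mathfrak c_j$. It is a nonzero $\GL_d$-invariant ideal of $T_\Sigma$.

\section{Multiplicities of irreducible characters}\label{SecMult}

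For a polynomial $\GL_d$-module $Y=\bigoplus_\lambda m_\lambda V_\lambda$, put $\langle Y\rangle_n:=\sum_{\lambda\vdash n}m_\lambda f^\lambda$.

Let $T=T_\Sigma$ with $\dim E_\Sigma=d$, and put $\gamma=\gamma(\Sigma)$. Let $g$ be the greatest common divisor of the degrees occurring in $T$. Let $\mathbb K$ be obtained from $T$ by inverting all nonzero homogeneous elements. Given a linear surjection $E'\to E_\Sigma$ and a space $U$, with $E'$ and $U$ finite dimensional, we regard $F[E'^d]\otimes U$ as a $T$-module. For a graded subspace $Y$ of it, put $r_n(Y):=\dim_{\mathbb K_0}(\mathbb KY)_n$. This number depends only on $n$ modulo $g$.

\begin{lemma}\label{LemGrowth}
Let $Y\subseteq F[E'^d]\otimes U$ be a $\GL_d$-invariant subspace of a finitely generated $T$-submodule. Then $\langle Y\rangle_n=O(n^{-\gamma/2}d^n)$. If moreover $\mathfrak c_\Sigma Y\subseteq Y$, then
$$\langle Y\rangle_n=(C_T\,r_n(Y)+o(1))\,n^{-\gamma/2}d^n,$$
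where $C_T>0$ depends only on $T$.
\end{lemma}

\begin{proof}
For $\lambda\vdash n$ put $\|\lambda\|^2=\sum_{i=1}^d(\lambda_i-n/d)^2$. Let $Y_{n,R}$ be the sum of the isotypic components of $Y$ with $\lambda\vdash n$ and $\|\lambda\|\leqslant R$. Put $\varkappa=d^2-\gamma-1$.

A fixed homogeneous $T$-linear map between finitely generated equivariant $T$-modules changes $\|\lambda\|$ by a bounded amount. Indeed, it lies in a finite dimensional $\GL_d$-module $U'$ of such maps, so it sends $V_\lambda$ into a quotient of $U'\otimes V_\lambda$.

\textit{Step 1.} We claim that there are $c,\epsilon>0$ such that $\dim T_{n,R}\sim cR^\varkappa$ as $R\to\infty$, uniformly in $n\geqslant R/\epsilon$ divisible by $g$.

The algebra of highest weight vectors of $T$ is finitely generated~\cite{Gr}. Choose weight vectors $v_i$ generating it. By a Gr\"obner basis argument, it has a basis of monomials in the $v_i$ forming the complement of a monomial ideal. Such a complement is a finite disjoint union of sets $\{v\prod_{i\in I}v_i^{a_i}\mid a_i\geqslant0\}$. A generator whose weight has norm zero is a multiple of a power of $\det$. By linear independence, each $I$ contains at most one such generator.

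On dominant weights, $\|\lambda\|$ is comparable with the additive function $\lambda_1-\lambda_d$. So the exponents of all other generators are $O(R)$ when $\|\lambda\|\leqslant R$. Let $R\leqslant\epsilon n$, with $\epsilon$ small and $n$ large. Then the sets without a determinant generator contribute nothing to $T_{n,R}$. In each of the other sets the exponent of that generator is determined by $n$, and the only restriction it imposes is a congruence on the remaining exponents.

By Weyl's formula, $\dim V_\lambda$ is a polynomial with nonnegative coefficients in the remaining exponents. Compare its sum over $\|\lambda\|\leqslant R$ with an integral. We see that $\dim T_{n,R}$ depends only on $R$ and on the residue of $n$ modulo a fixed number. For each residue it is either zero or asymptotic to $cR^{\varkappa'}$ with $c>0$. Multiplication by fixed elements of $T$ shows that all residues divisible by $g$ have the same $c$ and $\varkappa'$.

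By Lemma~\ref{LemTrace}(3), $\dim T_m\asymp m^\varkappa$ for large $m$ divisible by $g$. The inclusion $T_{n,\epsilon n}\subseteq T_n$ gives $\varkappa'\leqslant\varkappa$. By Lemma~\ref{LemTrace}(2), multiplication by powers of $\det$ embeds $T_m$ into $T_{n,m}$ for arbitrarily large $n$. This gives $\varkappa'\geqslant\varkappa$.

\textit{Step 2.} The module $TY$ is finitely generated and torsion free. Choose a homogeneous $\mathbb K$-basis $u_1,\dots,u_r\in Y$ of $\mathbb KY$. Then $z'TY\subseteq\bigoplus Tu_i$ for some homogeneous $0\ne z'\in T$. Hence $\dim Y_{n,R}=O((R+1)^\varkappa)$ uniformly in $n$. (For $R>\epsilon n/2$ use $\dim Y_n=O(n^\varkappa)$.) If $\mathfrak c_\Sigma Y\subseteq Y$, then also $\bigoplus zTu_i\subseteq Y$ for a homogeneous $0\ne z\in\mathfrak c_\Sigma$. The two inclusions give
$$\dim Y_{n,R}=(c\,r_n(Y)+o(1))R^\varkappa\qquad(R\to\infty,\ R\leqslant\epsilon n/2).$$

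\textit{Step 3.} By the hook formulas,
$$\frac{f^\lambda}{\dim V_\lambda}=n!\prod_{i=1}^d\frac{(d-i)!}{(\lambda_i+d-i)!}.$$
By Stirling's formula, this equals
$$c'd^nn^{-(d^2-1)/2}\bigl(e^{-d\|\lambda\|^2/(2n)}+o(1)\bigr)$$
uniformly for $\|\lambda\|=O(\sqrt n)$, and it is $O(d^nn^{-(d^2-1)/2}e^{-c''\|\lambda\|^2/n})$ for all $\lambda$. Here $c',c''>0$. Multiply by the dimensions of the isotypic components of $Y$ and sum, using Step~2 with $R=u\sqrt n$. Since $\varkappa-(d^2-1)=-\gamma$, we obtain both assertions, with
$$C_T=cc'\int_0^\infty d\cdot u^{\varkappa+1}e^{-du^2/2}\,\mathrm du.\qedhere$$
\end{proof}

For an $S_n$-module $W$, restrict $W$ to the subgroup $S_{n-k}$ fixing the first $k$ variables. Let $D_k(W)$ be the dimension of the sum of the constituents of this restriction that have at most $d$ rows.

Suppose that the $W_n$ are spaces of $n$-linear maps. Let $W^{(k)}$ be the span of all $f(y_1,\dots,y_k,x_{i_1},\dots,x_{i_{n-k}})$, where $n\geqslant k$, $f\in W_n$, and $1\leqslant i_m\leqslant d$. Its elements are polynomials in $x_1,\dots,x_d$ with values in a fixed space of $k$-linear maps. By Schur--Weyl duality,
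\begin{equation}\label{EqSW}
\langle W^{(k)}\rangle_{n-k}=D_k(W_n).
\end{equation}
Only the action of $S_{n-k}$ is needed here.

Call a family of $S_n$-modules $W_n=\bigoplus m_\lambda M(\lambda)$ \textit{narrow} if $W_n$ is a subquotient of a bounded number of copies of $(L^*)^{\otimes n}$ and $|\lambda^-|$ is bounded for $m_\lambda\ne0$. Then $\sum m_\lambda$ grows at most polynomially. Put
$$q_j(W_n):=\sum_{|\lambda^-|=j,\ \lambda_d\geqslant n/(2d)}m_\lambda f^{\lambda^+}f^{\lambda^-}.$$

\begin{lemma}\label{LemCount}
For a narrow family and fixed $k$ and $r$, the following hold up to negligible terms:
\begin{enumerate}
\item $\dim W_n=(1+o(1))\sum_j\binom njq_j(W_n)$;
\item $D_k(W_n)=\sum_j\binom kjq_j(W_n)$;
\item $D_0(W_n\uparrow S_{n+r})\leqslant c_rD_0(W_n)$, where $c_r>1$ depends only on $d$ and~$r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partitions with $\lambda_d<n/(2d)+O(1)$ contribute negligibly, since $f^{\lambda^+}$ is at most the corresponding multinomial coefficient. So let $\lambda_d\geqslant n/(2d)$ and $|\lambda^-|=j$.

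Attaching $\lambda^-$ to $\lambda^+$ changes boundedly many hooks of $\lambda^+$ by bounded amounts, and the lengths of these hooks tend to infinity. Hence $f^\lambda\sim\binom njf^{\lambda^+}f^{\lambda^-}$, which gives (1).

The number $D_k(M(\lambda))$ counts the standard tableaux in which all entries of $\lambda^-$ exceed $n-k$. For $\lambda_d\geqslant k+j$ it equals $\binom kjf^{\lambda^+}f^{\lambda^-}$. This gives (2).

In (3) only the $\lambda$ with at most $d$ rows matter. The hooks in the $i$th row are $\lambda_i$ distinct numbers not exceeding $\lambda_i+d-1$. So adding a box to this row multiplies $f^\lambda$ by at most $2^{d-1}(n+1)/(\lambda_i+d)$, which is bounded in terms of $d$.
\end{proof}

\begin{lemma}\label{LemPieri}
If $M(\lambda)$ survives a $k$-fold alternation, then $|\lambda^-|\geqslant k$. The converse holds when $\lambda_d\geqslant|\lambda^-|+k$.
\end{lemma}

\begin{proof}
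By Pieri's rule, $M(\lambda)$ survives exactly when $k$ vertical strips of size $d+1$ can be removed successively from $\lambda$. Each strip uses a box of $\lambda^-$. For the converse, remove each time a corner of $\lambda^-$ and the last boxes of the first $d$ rows.
\end{proof}

\section{Upper bound}\label{SecUpper}

Let $R_n\subseteq\Hom_F(L^{\otimes n},A)$ be the span of the maps
$$\ad(h_1y_{\sigma(1)})\cdots\ad(h_ny_{\sigma(n)})\rho(h).$$
By the Jacobi identity, $w\mapsto w(y_1,\dots,y_n)y_0$ is an $S_n$-isomorphism $R_n\to P_{n+1}$. Let $R_n^\Sigma$ be the span of the maps
\begin{equation}\label{EqPath}
e_{j_0}\ad(h_1y_{\sigma(1)})e_{j_1}\cdots\ad(h_ny_{\sigma(n)})e_{j_n}\rho(h)
\end{equation}
with $\{j_0,\dots,j_n\}=\Sigma$. By~\eqref{EqConj}, they are sums of $\Sigma$-words. Thus $R_n\subseteq\sum_\Sigma R_n^\Sigma$, where $\Sigma$ runs over the admissible sets.

\begin{lemma}\label{LemUpper}
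Let $\Sigma$ be admissible.
\begin{enumerate}
\item The constituents of $R_n^\Sigma$ have fewer than $p$ boxes below row $\dim E_\Sigma$. If the image in $E_\Sigma$ of a subspace $L'\subseteq L$ has dimension less than $d$, then the restriction of $R_n^\Sigma$ to $L'$ has negligible dimension.
\item If $\dim E_{\Sigma'}=d$ and $K_{\Sigma'}\subseteq K_\Sigma$, then each $(R^\Sigma)^{(k)}$ lies in a finitely generated $T_{\Sigma'}$-module.
\item If $\Sigma$ is extremal and quotients $W_n$ of $R_n^\Sigma$ do not survive $(k+1)$-fold alternations, then $\dim W_n=O(n^{k-\gamma(\Sigma)/2}d^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split each $\ad(h_iy)$ in~\eqref{EqPath} into its semisimple and radical components. A nonzero term has fewer than $p$ radical factors. So every coordinate of~\eqref{EqPath} is a linear combination of products of two kinds of functions: fewer than $p$ linear forms on $L$, and at most $p$ entries of matrices $\varphi_j(hy_i)\cdots\varphi_j(h'y_{i'})$ with $j\in\Sigma$. In such a product, all but fewer than $p$ variables enter only through their images in $E_\Sigma$. This proves (1).

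Substitute basis elements for $k$ variables and generic elements for the others. We get linear combinations of products of at most $2p+k$ functions. Each function is a linear form or an entry of a product of matrices $\varphi_j(hx_i)$ with $j\in\Sigma$. Now (2) follows from Lemma~\ref{LemTrace}(1).

For extremal $\Sigma$, part (2), equality~\eqref{EqSW}, and Lemma~\ref{LemGrowth} give $D_p(R_n^\Sigma)=O(n^{-\gamma(\Sigma)/2}d^n)$. By Lemma~\ref{LemCount}(2), every $q_j(W_n)$ has the same bound. By Lemma~\ref{LemPieri}, $q_j(W_n)=0$ for $j>k$ and large $n$. Lemma~\ref{LemCount}(1) gives (3).
\end{proof}

\begin{corollary}
The families $R_n$ and $P_n$ are narrow, and $c_n^H(L)=O(n^td^n)$.
\end{corollary}

\section{Alternating polynomials}\label{SecAlt}

We begin with a normalization of words. The idea of inserting as many radical factors as possible is taken from~\cite[Section~6]{G1}.

Suppose that a $\Sigma$-word survives a $k$-fold alternation. Fix a substitution on which the alternated word is nonzero, and mark one occurrence of each $e_j$, $j\in\Sigma$. Replace the marked $e_j$ by $v_je_j$ with $v_j\in J^{m_j}$, where $J^0=A$. Do this so that the value stays nonzero and $\sum m_j$ is as large as possible. For $u=(u_j)_{j\in\Sigma}\in A^\Sigma$, let $\Psi(u)$ be the value obtained on replacing $v_je_j$ by $v_je_ju_je_j$. The map $\Psi$ is multilinear. If $\varphi_j(u_j)=0$, then $e_ju_j\in J$, so $\Psi(u)=0$ by maximality. Therefore
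\begin{equation}\label{EqPsi}
\Psi(u)=\Bigl(\prod_{j\in\Sigma}z_j\Bigr)\Psi(1)\quad\text{if all }\varphi_j(u_j)=z_j\cdot1,\qquad\Psi(1)\ne0.
\end{equation}

\begin{lemma}\label{LemExtra}
Let $\Sigma$ be extremal. Suppose that a $\Sigma$-word survives a $k$-fold alternation and has $m$ constant factors of the form $\ad(uz)$, where $z\in L$, $u\in A$, and $\ker u+K_\Sigma=L$. Then $s(\Sigma)\geqslant k+m$.
\end{lemma}

\begin{proof}
It suffices to trade one such factor for one more alternation while keeping the other factors. Choose $a_1,\dots,a_d\in\ker u$ that form a basis of $E_\Sigma$. Choose a basis $\xi_1,\dots,\xi_d$ of $E_\Sigma^*$ consisting of matrix entries of the $\varphi_j$, $j\in\Sigma$. If $\xi_i$ is an entry of $\varphi_j$, then, using matrix units, we can write $\xi_i(y)e_j$ as a sum of expressions $c(\ad y)c'$ with $c,c'\in A$.

Take new variables $y'_0,\dots,y'_d$. Insert these expressions, in $y'_1,\dots,y'_d$ respectively, at the marked places of the normalized word. By~\eqref{EqPsi}, its value is multiplied by $\prod_{i=1}^d\xi_i(y'_i)$. Now replace the factor $\ad(uz)$ by $\ad(uy'_0)$. By $(*)$, the result is a linear combination of $\Sigma$-words. Alternate it also in $y'_0,\dots,y'_d$, and put $y'_0=z$, $y'_i=a_i$. The terms that move $y'_0$ vanish, since $ua_i=0$. The others add up to $\det(\xi_i(a_{i'}))\Psi(1)\ne0$. So one of these $\Sigma$-words survives a $(k+1)$-fold alternation.
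\end{proof}

The next two lemmas compare the modules visited by a word with the modules that contain its arguments.

\begin{lemma}\label{LemTypes}
Suppose that $w(a_1,\dots,a_n)a_0\ne0$ for a $\Sigma$-word $w$. Then there is an admissible $\Sigma'\supseteq\Sigma$ such that $K_{\Sigma'}M_j=0$ whenever some $a_i$ lies in $e_jL$.
\end{lemma}

\begin{proof}
Choose a maximal $\Sigma'\supseteq\Sigma$ such that some $\Sigma'$-word gives a nonzero value on this tuple. In a $\Sigma'$-word, a constant $\ad a$ with $a\in K_{\Sigma'}$ can be replaced by $\sum_{j\in\Sigma'}e_j\ad a\in J$ without changing the value, by maximality. So a $\Sigma'$-word with $p$ such constants has value zero.

Let $\mathfrak k=A(\ad K_{\Sigma'})A$. Suppose that $a_i\in e_jL$ and $K_{\Sigma'}M_j\ne0$. Then $e_j\in\mathfrak k+J$. As $e_j$ is idempotent, it lies in $\mathfrak k$, and hence in $\mathfrak k^p$. Replace $a_i$ by $e_ja_i$, and use $(*)$ if $i\ne0$. The value of every $\Sigma'$-word becomes a sum of values of $\Sigma'$-words with $p$ constants from $\ad K_{\Sigma'}$. So it is zero, a contradiction.
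\end{proof}

When $H$ is not semisimple, a word can involve central weights that occur in none of its arguments. We show that this costs at least one alternation.

\begin{lemma}\label{LemHidden}
Let $K\supseteq N$ be an $H$-ideal with $K/N\subseteq Z$. There is an idempotent $e\in A$ with the following properties.
\begin{enumerate}
\item It acts identically on every $A$-module annihilated by $K$.
\item Let $\Sigma$ be extremal with $K\not\subseteq K_\Sigma$, and let $w'$ be an $s(\Sigma)$-fold alternation of a $\Sigma$-word. Then $w'(a_1,\dots,a_n)a_0=0$ for all $a_i\in eL$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $K$ acts on each $M_j$ by commuting operators. If $KM_j\ne0$, then $KM_j=M_j$, so no weight of $K$ on $M_j$ is zero. Choose $z\in K$ invertible on all such $M_j$. Let $e$ be the projection of $L$ onto the Fitting null component of $\ad z$. It is a polynomial in $\ad z$ with constant term $1$, which gives (1). Moreover, $\varphi_j(e)=0$ if $KM_j\ne0$, and $e$ commutes with $\ad(eL)$. By (1) applied to $\bar L$, we have $eL+N=L$.

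Let $\mathfrak a$ be the ideal of $A$ generated by $\ad((1-e)L)$. We claim that $e$ is central modulo $\mathfrak a$. The $H$-ideal $I=\{a\in L\mid\ad a\in\mathfrak a\}$ contains $(1-e)L$. So $K$ annihilates all composition factors of $L/I$, and the image of $K$ in $A/\mathfrak a$ is a nilpotent Lie algebra. Take the Fitting decomposition $V_0\oplus V_1$ of the left module $V=A/\mathfrak a$ with respect to it. For large $m$, the space $V_0$ is the annihilator of $(\ad K)^m$, and $V_1=(\ad K)^mV$. Both are $A$-submodules, since $A\ad K=(\ad K)A$. The ideal $K$ annihilates all composition factors of $V_0$ and none of those of $V_1$. Hence $e$ acts as the projection onto $V_0$ along $V_1$, and the claim follows.

In (2), choose $j\in\Sigma$ with $KM_j\ne0$. The element $e_je$ lies in $J$ and is idempotent modulo $\mathfrak a$, so $e_je\in\mathfrak a$. Multiply the given word on the right by $e$, and move $e$ to the left until it meets $e_j$. On arguments from $eL$, commutators with $e$ arise only from constants, and they lie in $\mathfrak a$. The identities
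$$[e_i,e]=e_i[e_i,e]+[e_i,e]e_i,\qquad e_je=e_j(e_je)$$
allow us to retain all the required idempotents. We obtain a sum of $\Sigma$-words, each with a constant factor from $\mathfrak a$. Expanding these factors, we may assume that each word has a factor $\ad((1-e)a)$ with $a\in L$. Since $\ker(1-e)+K_\Sigma=L$, Lemma~\ref{LemExtra} shows that none of these words survives an $s(\Sigma)$-fold alternation.
\end{proof}

\section{Lower bound}\label{SecLower}

\begin{lemma}\label{LemLower}
$\limsup_{n\to\infty}c_n^H(L)/(n^td^n)>0$.
\end{lemma}

\begin{proof}
Choose an extremal $\Sigma$ with $t=s-\gamma/2$, where $s=s(\Sigma)$ and $\gamma=\gamma(\Sigma)$. Construct $\Psi$ from a $\Sigma$-word that survives an $s$-fold alternation. By~\eqref{EqPsi} and Lemma~\ref{LemTrace}(4), the span of the elements $\Psi(u)$, $u\in\mathcal R^\Sigma$, contains $\mathfrak c_\Sigma\Psi(1)$.

Expand the constants of the normalized word into products of operators from $\rho(H)$ and $\ad L$. Regard each element of $L$ appearing in this way as the value of a new variable. Then $\Psi(u)$ is a linear combination of values of finitely many expressions. The $i$th expression contains the $u_j$, is multilinear in $k_i$ further variables, and is an $s$-fold alternation in some of them. The numbers $k_i$ and the values of these variables do not depend on $u$.

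Let $W_n\subseteq R_n$ be the sum of the constituents with $|\lambda^-|\geqslant s$. By~\eqref{EqMove} and Lemma~\ref{LemPieri}, the $i$th expression belongs to $W^{(k_i)}$. Evaluation of the multilinear variables commutes with $\GL_d$. So, by~\eqref{EqSW},
$$\langle\mathfrak c_\Sigma\rangle_n\leqslant\sum_iD_{k_i}(W_{n+k_i}).$$
By Lemma~\ref{LemGrowth}, the left side is of exact order $n^{-\gamma/2}d^n$ along an arithmetic progression. By Lemma~\ref{LemCount}, the right side is $O(n^{-s}\sum_i\dim R_{n+k_i})$ up to a negligible term. Hence $\dim R_n$ is not $o(n^td^n)$.
\end{proof}

\section{Existence of the limit}\label{SecLimit}

\subsection{Leading terms}

Fix a composition series $N=L_1\supset\dots\supset L_{\theta+1}=0$ of the $A$-module $N$. Put $L_0=L$ and $N_i=L_i/L_{i+1}$ for $i\geqslant1$. Then $[N,L_i]\subseteq L_{i+1}$. Consider the semidirect product
$$\tilde L:=\bar L\ltimes(N_1\oplus\dots\oplus N_\theta),\qquad[N_i,N_{i'}]=0.$$
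We call $Z$, the $B_i$, and the $N_i$ the \textit{summands} of $\tilde L$.

The \textit{content} of a product $L_{i_1}\times\dots\times L_{i_n}$ is $\nu=(\nu_\theta,\dots,\nu_1)$, where $\nu_i$ counts the indices equal to $i$. Elements of $P_n$ vanish on this product if $\sum\nu_i>\theta$. Order the contents lexicographically, starting from $\nu_\theta$. Suppose that $f\in P_n$ vanishes on all products of content greater than $\nu$. Then its restrictions to the products of content $\nu$ factor through the quotients $L_i/L_{i+1}$. They define a multilinear map from $\tilde L$ to $L$, which we take to be zero on the other contents. Let $W_n^\nu$ be the space of these maps. Then $\dim P_n=\sum_\nu\dim W_n^\nu$.

The family $W^\nu$ is closed under the substitutions
\begin{equation}\label{EqSubst}
y_i\mapsto hy_i,\qquad y_i\mapsto[y_{n+1},y_i],
\end{equation}
computed in $\tilde L$. Indeed, make the same substitution in $f$. A bracket with an argument from $L_0$ preserves the content. A bracket of arguments from $L_i$ and $L_{i'}$ with $1\leqslant i\leqslant i'$ lies in $L_{i'+1}$, so it increases the content.

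Now consider a tuple whose entries are taken from summands of $\tilde L$. Its \textit{type} is $\tau=(\nu,I)$. Here $\nu$ is the content, and $I$ is the set of those $i$ for which $B_i$ either occurs in the tuple or acts nontrivially on some $N_{i'}$ that occurs. Replacing two entries by their bracket preserves the type, if the bracket is nonzero.

Order the sets $I$ in any way. Take the elements of $W_n^\nu$ that vanish on the tuples with an earlier set than $I$, and restrict them to the tuples of type $\tau$. Call the resulting $S_n$-module $W_n^\tau$. Each family $W^\tau$ is narrow and closed under~\eqref{EqSubst}, and
\begin{equation}\label{EqSum}
c_n^H(L)=\sum_\tau\dim W_n^\tau,
\end{equation}
where $\tau$ runs over a fixed finite set.

Some summands occur in every tuple of type $\tau$: the $N_i$ with $\nu_i>0$, and the $B_i$, $i\in I$, that annihilate all of these. Let $\Sigma_\tau$ be the set of those $j$ for which $M_j$ is isomorphic to one of these summands. Put $K_\tau=K_{\Sigma_\tau}$ and $E_\tau=L/K_\tau$. Then $B_i\subseteq K_\tau/N$ if and only if $i\notin I$. In particular, $\bar L_I:=Z\oplus\bigoplus_{i\in I}B_i$ maps onto $E_\tau$.

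Choose a linear section $\iota\colon\tilde L\to L$ such that $\iota(M)\subseteq e_jL$ for every summand $M\cong M_j$. Let $R_n^{\Sigma,\tau}$ be the space of restrictions of the maps $w(y_1,\dots,y_n)y_0$, $w\in R_n^\Sigma$, to the lifted tuples of type $\tau$. This is a quotient of $R_n^\Sigma$, and
\begin{equation}\label{EqEmbed}
W_{n+1}^\tau\subseteq\sum_\Sigma R_n^{\Sigma,\tau}.
\end{equation}
The inclusion holds for any other section as well. By Lemma~\ref{LemTypes}, if $R_n^{\Sigma,\tau}\ne0$, then $K_{\Sigma'}\subseteq K_\Sigma\cap K_\tau$ for some admissible $\Sigma'$. So only the types with $\dim E_\tau\leqslant d$ contribute to~\eqref{EqSum}.

\begin{lemma}\label{LemSmall}
If $\dim E_\tau<d$, then $\dim W_n^\tau=O(n^{t-1}d^n)$.
\end{lemma}

\begin{proof}
Let $K$ be the intersection of $K_\tau$ with the preimage of $Z$, and take $e$ from Lemma~\ref{LemHidden}. The ideal $K$ annihilates all summands occurring in tuples of type $\tau$. So we may use the section $e\iota$ on these summands in~\eqref{EqEmbed}. Non-extremal $\Sigma$ contribute negligibly by Lemma~\ref{LemUpper}(1). Let $\Sigma$ be extremal.

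If $K\not\subseteq K_\Sigma$, then $R_n^{\Sigma,\tau}$ does not survive $s(\Sigma)$-fold alternations, by Lemma~\ref{LemHidden}. It is zero if $s(\Sigma)=0$. Otherwise Lemma~\ref{LemUpper}(3) gives the required bound.

Suppose that $K\subseteq K_\Sigma$. We have $K_\tau/N=K/N\oplus\bigoplus_{i\notin I}B_i$, and $K_\tau\not\subseteq K_\Sigma$ by dimension. So some $B_i$ with $i\notin I$ is a summand of $E_\Sigma$. Then the image of $\bar L_I$ in $E_\Sigma$ is proper, and Lemma~\ref{LemUpper}(1) applies.
\end{proof}

\subsection{Types of full dimension}

Fix $\tau=(\nu,I)$ with $\dim E_\tau=d$ and $W^\tau\ne0$. Write
$$W_n=W_n^\tau,\qquad T=T_{\Sigma_\tau},\qquad\gamma=\gamma(\Sigma_\tau),\qquad a_n=n^{-\gamma/2}d^n.$$
By the maximality of $d$, the admissible sets $\Sigma'$ found after~\eqref{EqEmbed} satisfy $K_{\Sigma'}=K_\tau$. So only the sets $\Sigma$ with $K_\tau\subseteq K_\Sigma$ contribute to~\eqref{EqEmbed}. Let $s$ be the largest $s(\Sigma)$ among the admissible $\Sigma$ with $K_\Sigma=K_\tau$. Then $s-\gamma/2\leqslant t$. We claim that
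\begin{equation}\label{EqQ}
q_j(W_n)=O(a_n),\qquad q_j(W_n)=0\text{ for }j>s\text{ and large }n.
\end{equation}
The first assertion follows from~\eqref{EqSW}, \eqref{EqEmbed}, and Lemmas~\ref{LemUpper}(2), \ref{LemGrowth}, and~\ref{LemCount}(2). For the second, take a constituent counted by $q_j$ with $j>s$, and remove a box from its $d$th row. The resulting $S_{n-1}$-module occurs in some $R_{n-1}^\Sigma$ with $K_\tau\subseteq K_\Sigma$. For large $n$ this contradicts Lemma~\ref{LemUpper}(1) if $K_\Sigma\ne K_\tau$, and Lemma~\ref{LemPieri} if $K_\Sigma=K_\tau$.

Let $Y_{n,k}\subseteq W_n$ consist of the maps that vanish on every tuple whose first $k$ entries already form a tuple of type $\tau$. It is an $S_{n-k}$-submodule, and $Y_{n,k+1}\subseteq Y_{n,k}$. We show that the quotient by $Y_{n,k}$ has exact asymptotics and that $Y_{n,k}$ is comparatively small. Below, $D_0$ is applied to both of them as $S_{n-k}$-modules.

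\begin{lemma}\label{LemGood}
For each $k\geqslant1$, the ratio $D_0(W_n/Y_{n,k})/a_n$ converges as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\omega=(X_1,\dots,X_k)$ run over the sequences of summands that have type $\tau$. A tuple beginning with entries from $X_1,\dots,X_k$ has type $\tau$ exactly when its other entries lie in $\bar L_I$. Substitute generic elements of $\bar L_I$ for the last $n-k$ variables. The spaces $W_n/Y_{n,k}$ then give a $\GL_d$-invariant subspace
$$Y\subseteq\bigoplus_\omega F[\bar L_I^d]\otimes\Hom_F(X_1\otimes\dots\otimes X_k,L)$$
with $\langle Y\rangle_{n-k}=D_0(W_n/Y_{n,k})$. Order the sequences $\omega$. Let $Y_\omega$ consist of the $\omega$-components of those elements of $Y$ whose earlier components vanish. Then $\langle Y\rangle_m=\sum_\omega\langle Y_\omega\rangle_m$.

By~\eqref{EqEmbed} and Lemma~\ref{LemUpper}(2), each $Y_\omega$ lies in a finitely generated $T$-module. By~\eqref{EqSubst}, $Y$ is closed under $y_i\mapsto uy_i$ for $u\in\mathcal R$ and $i\leqslant k$. These substitutions act on each component separately, through the action of $\mathcal R$ on $X_i$. So they preserve $Y_\omega$. Every $M_j$ with $j\in\Sigma_\tau$ is isomorphic to one of the $X_i$. Hence Lemma~\ref{LemTrace}(4) gives $\mathfrak c_{\Sigma_\tau}Y_\omega\subseteq Y_\omega$.

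By Lemma~\ref{LemGrowth}, it remains to check that the periodic sequence $r_m(Y_\omega)$ is constant. If $E_\tau$ is not Abelian, this follows from Lemma~\ref{LemTrace}(5). Suppose that $E_\tau$ is Abelian. Since $d\geqslant 1$, some simple summand $X_i$ satisfies $LX_i=X_i$. The operators of $L$ on $X_i$ commute and have no zero weight, so the generic operator $\ad x_1$ has nonzero determinant on $X_i$. Thus $y_i\mapsto[x_1,y_i]$ induces an injective $\mathbb K$-linear endomorphism of $\mathbb KY_\omega$ of degree $1$. Hence $r_m(Y_\omega)\leqslant r_{m+1}(Y_\omega)$ for all $m$, and periodicity forces equality.
\end{proof}

\begin{lemma}\label{LemBad}
Let $b_k:=\limsup_{n\to\infty}D_0(Y_{n,k})/a_n$. Then $b_k=O(k^{s-1})$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Each $b_k$ is finite by~\eqref{EqQ} and Lemma~\ref{LemCount}(2). Put $r=\theta+b$. Every tuple of type $\tau$ has a subtuple of type $\tau$ with at most $r$ entries. A permutation from $S_{n-k}$ moves this subtuple into the first $k+r$ positions. So $Y_{n,k+r}$ contains no nonzero $S_{n-k}$-submodule. By Frobenius reciprocity, $Y_{n,k}$ therefore embeds into $(Y_{n,k}/Y_{n,k+r})\uparrow S_{n-k}$, where the quotient is regarded as an $S_{n-k-r}$-module. By Lemma~\ref{LemCount}(3), up to a negligible term,
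$$D_0(Y_{n,k})\leqslant c_rD_0(Y_{n,k}/Y_{n,k+r})=c_r\bigl(D_r(Y_{n,k})-D_0(Y_{n,k+r})\bigr).$$
The function $D_r-D_0$ is additive and nonnegative on $S_{n-k}$-modules. Hence
$$D_r(Y_{n,k})-D_0(Y_{n,k})\leqslant D_{k+r}(W_n)-D_k(W_n).$$
Up to a negligible term, the right side equals $\sum_{j\leqslant s}\bigl(\binom{k+r}j-\binom kj\bigr)q_j(W_n)$. Combining the two inequalities and using~\eqref{EqQ}, we get
$$b_{k+r}\leqslant(1-c_r^{-1})b_k+O(k^{s-1}).$$
Since $c_r$ does not depend on $k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Keep the above notation. By Lemma~\ref{LemCount}(2) and~\eqref{EqQ}, up to a negligible term,
$$\binom ksq_s(W_n)=D_0(W_n/Y_{n,k})+D_0(Y_{n,k})-\sum_{j<s}\binom kjq_j(W_n).$$
Divide by $a_n$ and let $n\to\infty$. The first term on the right converges by Lemma~\ref{LemGood}. The others have upper limits $O(k^{s-1})$ in absolute value, by Lemma~\ref{LemBad} and~\eqref{EqQ}. Therefore
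$$\limsup_{n\to\infty}\frac{q_s(W_n)}{a_n}-\liminf_{n\to\infty}\frac{q_s(W_n)}{a_n}=O(1/k).$$
As $k$ is arbitrary, $q_s(W_n)/a_n$ converges. By Lemma~\ref{LemCount}(1), so does $\dim W_n/(n^sa_n)$. Since $s-\gamma/2\leqslant t$, the ratio $\dim W_n^\tau/(n^td^n)$ has a finite limit.

For the remaining types this ratio tends to $0$ by Lemma~\ref{LemSmall}. By~\eqref{EqSum}, the ratio $c_n^H(L)/(n^td^n)$ converges. Its limit is positive by Lemma~\ref{LemLower}.
\end{proof}

\section{Terms of lower order}\label{SecWild}

\begin{proof}[Proof of Theorem~\ref{ThWild}]
Let $\Lambda=F[\epsilon_1,\epsilon_2]/(\epsilon_1,\epsilon_2)^3$. The polynomials $\binom ai\binom bj$ with $i+j\leqslant2$ span all polynomials in $a,b$ of degree at most $2$. So there is a linear function $\psi\colon\Lambda\to F$ such that
$$\psi\bigl((1+\epsilon_1)^a(1+\epsilon_2)^b\bigr)=(a-b)^2-(a+b).$$
For $y=(\xi_1,\xi_2)\in E:=F^2$, put $\alpha_i(y)=\xi_i(1+\epsilon_i)$ for $i=1,2$, and $\alpha_3=-\alpha_1-\alpha_2$. Identify $y$ with the matrix $\operatorname{diag}(0,-\alpha_1(y),\alpha_3(y),0)$ over $\Lambda$. Then the matrix units satisfy $[y,e_{i,i+1}]=\alpha_i(y)e_{i,i+1}$ and $[y,e_{14}]=0$.

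Let $L$ be the Lie algebra spanned by $E$ and the strictly upper triangular $4\times4$ matrices over $\Lambda$, taken modulo the central ideal $(\ker\psi)e_{14}$. The group $G$ of integer unitriangular $4\times4$ matrices acts on $L$ by conjugation. Its operators generate the same unital algebra as the derivations $\partial_i=\ad e_{i,i+1}$, $i=1,2,3$. Let also $L'=L\otimes F[\eta]/(\eta^3)$, where $(g_{ij})\in G$ acts as conjugation by $(g_{ij}\eta^{j-i})$. The corresponding derivations of $L'$ are the $\eta\partial_i$.

Write $G$-polynomials in terms of the $\partial_i$, and grade them by the total number of these symbols. The algebra $L$ is graded by the distance from the diagonal, and the $\partial_i$ have degree $1$. So the identities of $L$ are homogeneous, and they include all polynomials of $\partial$-degree at least $4$. The algebra $L'$ has the same identities in $\partial$-degrees $0,1,2$, and every polynomial of higher $\partial$-degree vanishes on it. Thus $c_n^G(L)-c_n^G(L')$ is the dimension of the space of $n$-linear maps on $L$ of $\partial$-degree $3$.

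Such a map vanishes if one of its arguments is strictly upper triangular. On $E^n$ it equals $\psi(f)$, where we identify $(\Lambda/\ker\psi)e_{14}$ with $F$. Here $f$ belongs to the space $X_n$ with basis the $2^n$ formal products $\alpha_{i_1}(y_1)\cdots\alpha_{i_n}(y_n)$, $i_m\in\{1,2\}$. Consider the polynomials
$$[[w_1\partial_1y_{m_1},\,w_2\partial_2y_{m_2}],\,w_3\partial_3y_{m_3}],$$
where the $w_i$ are products of the remaining operators $\ad y_m$. Up to sign, they produce all products in which each of $\alpha_1,\alpha_2,\alpha_3$ occurs. Modulo these, two nonconstant words in $\alpha_1,\alpha_2$ that differ in one position are negatives of each other. For $n\geqslant3$ any two nonconstant words are connected by such changes. So the elements $f$ that occur form a subspace of codimension at most $3$ in $X_n$.

The function $\psi$ sends a word with $a$ letters $\alpha_1$ and $b$ letters $\alpha_2$ to the corresponding word in $\xi_1,\xi_2$, multiplied by $(a-b)^2-n$. Hence
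$$c_n^G(L)-c_n^G(L')=2^n-\sum_{\substack{a+b=n\\(a-b)^2=n}}\binom na+O(1).$$
The sum is empty unless $n$ is a square. For squares it is of exact order $2^n/\sqrt n$.

Both algebras have a nilpotent $G$-invariant ideal of codimension $2$, so $d\leqslant2$ for both. Suppose that each had an expansion as in the theorem, along the multiples of some integer. Then the difference would have an expansion in the scale $2^nn^{k/2}$, $k\in\mathbb Z$, along the multiples of a common integer $m$. The non-squares in $m\mathbb N$ force this expansion to consist of the single term $2^n$, and the squares in $m\mathbb N$ contradict that. So at least one of $L$ and $L'$ has the required property.
\end{proof}

\end{document}
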